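\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ceq}{c^{\mathrm{eq}}}
\newcommand{\capp}{c_\e^{\mathrm{app}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Reactive Flow around Freely Evolving Particles of Arbitrary Shape in the Critical Dilute Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
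\maketitle

\begin{abstract}
We study a Stokes flow carrying a solute that precipitates on, and dissolves from, $\e^{-3}$ particles of size $\e^3$. Every point of every particle surface moves with the reaction rate at that point. There is no averaging, no ansatz for the shapes and no surface tension.

We identify the homogenization limit of this free boundary problem. It couples an anisotropic Brinkman system and a reaction-diffusion-advection equation to a transport equation on the space of shapes. Each particle travels along an orbit of one exterior Hele-Shaw flow with kinetic undercooling, forwards or backwards according to the local supersaturation.

For prepared initial concentrations, we prove that the microscopic problem has a solution with classical interfaces for as long as the limit stays regular. We also prove that every such solution converges. The error is bounded by $\e$ plus the error in the data, and it is controlled in $C^{2,1/2}$ for all interfaces simultaneously.
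\end{abstract}

\section{Introduction}

A particle that grows or dissolves in a solution changes its shape as well as its size. Exposed parts of its surface exchange solute more easily than sheltered parts and therefore move faster. The new shape determines both the drag on the fluid and the further course of the reaction.

Eden and H\"ofer \cite{EH} derived effective models for dilute systems of such particles. In their work each particle is constrained to remain a ball, whose radius follows the surface average of the reaction rate. They pose the problem without this averaging as a much harder open question. We answer it in the critical scaling, up to the first singularity of the limiting shapes.

Put $a=\e^3$ and consider the fluid domain
\[
\Omega_\e(t)=\Omega\setminus\bigcup_{i=1}^{1/a}\bigl(z_i+aK_i(t)\bigr),
\]
where the shapes $K_i(t)$ are unknown. In $\Omega_\e(t)$, the velocity $u_\e$ solves the Stokes equations, and the concentration $c_\e$ is advected, diffuses and reacts. The normal velocity $V_i$ of $\partial K_i$ obeys the pointwise law
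\[
V_i=a\,\partial_\nu c_\e=g\,(c_\e-\ceq).
\]

To describe the limit, let $\omega_K$ be the decaying harmonic function outside a shape $K$ with $-\partial_\nu\omega_K=g(1-\omega_K)$ on $\partial K$. Let $\Capa(K)$ be its flux and $\mathcal R(K)$ the Stokes resistance matrix of $K$. If $f(t,x,\mathrm dK)$ is the distribution of shapes, the effective equations are
\begin{gather*}
-\Delta u+\nabla p+\Bigl(\int\mathcal R(K)f(\mathrm dK)\Bigr)u=b,\qquad \dive u=0,\\
\partial_tc+u\cdot\nabla c-\Delta c=F(c)-\int\Capa(K)(c-\ceq)f(\mathrm dK).
\end{gather*}
The measure $f$ is transported by the nonlocal geometric motion
\begin{equation}\label{intro}
V=\bigl(c(t,x)-\ceq\bigr)\,g\,(1-\omega_K).
\end{equation}
The macroscopic field enters \eqref{intro} only through a scalar factor. Each particle therefore stays on one orbit of the autonomous flow $V=g(1-\omega_K)$. If $\ceq$ is constant, the whole evolution of shapes is encoded in the single field $\int_0^t(c-\ceq)\dd s$.

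\subsection{Previous results}

\paragraph{Homogenization with fixed microstructure.}
Zero-order terms generated by holes of critical size were analysed by Cioranescu and Murat \cite{CM} and, for viscous flow, by Allaire \cite{Al}. Non-periodic configurations and general shapes are treated in \cite{DGR,HMS}. For Robin conditions at the critical size we refer to \cite{Ka}, and to \cite{DGSZ} for non-spherical holes. Our correctors are of the type used in these works.

\paragraph{Homogenization with evolving microstructure.}
Van Noorden \cite{vN} formally upscaled freely moving grain boundaries in a porous medium. The rigorous results \cite{GP,WP,GPPW,EH} describe each grain by its radius.

Recently, Eden \cite{Ed} homogenized a problem with true shape changes. It concerns periodic, non-dilute osmotic membranes with surface tension and without flow. He obtains convergence along subsequences, for short times and small deformations.

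In the theory of Ostwald ripening, particles are either assumed to be spherical \cite{Ni,NO} or are nearly spherical and subject to surface tension \cite{AF,AFK}. For kinetic interface laws without surface tension at a fixed scale, see \cite{FH,DM}.

\paragraph{Main novelties.}
To our knowledge, Theorem~\ref{main} is the first homogenization result for a dilute free boundary problem with arbitrary smooth shapes. It allows growth and dissolution at the same time, and it requires neither small deformations nor short times. In the special case of balls, it justifies the averaged model of \cite{EH}.

\paragraph{Difficulties and ingredients of the proof.}
The interface law has no smoothing effect, and a singularity on one particle would end the classical solution. Convergence in the mean, as obtained from the relative energy in \cite{EH}, is therefore not enough. We must control two derivatives of every interface, without any loss. Three observations make this possible.

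First, the motion with a given speed is a Hamilton--Jacobi equation, so the interface is as regular as its speed. The Robin problem in turn gives a speed as regular as the interface. On the diffusive time scale $a^2$ of a particle, this second statement is uniform in $\e$.

Second, the error in the concentration can be bounded in $L^\infty$, linearly in the error of the shapes. The latter creates sources of size $a^{-2}$ in the bulk and $a^{-1}$ on the interfaces, which are too concentrated for De Giorgi's method. We remove the first kind with a barrier and absorb the second kind in the Robin term.

Third, the energy bound for the flow already makes advection small on the scale of a particle. No uniform pointwise theory for the Stokes system is needed.

\paragraph{Limitations and possible generalizations.}
The result stops when a limiting shape loses regularity. Corners are expected to form in general \cite{DM}, and we treat neither changes of topology nor complete dissolution. We do not consider the supercritical scalings of \cite{EH}. The initial concentration must already contain the boundary layers around the particles. Finally, we do not prove uniqueness of microscopic solutions, but the error estimate holds for all of them.

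\subsection{Outline of the paper}
Section~\ref{s2} states the results. Section~\ref{s3} reduces the main theorem to three estimates for a prescribed interface speed. These are proved in Sections~\ref{s4}--\ref{s6}. Appendix~\ref{appA} constructs solutions of the limit problem, and Appendix~\ref{appB} contains auxiliary inequalities.

\section{Setting and main results}\label{s2}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $n$. Let $\Sigma_1,\Sigma_2\subset\partial\Omega$ be disjoint, nonempty and relatively open, and suppose that they cover $\partial\Omega$ up to a null set. We fix $T>0$, take $\e^{-1}\in\mathbb N$, and let $i$ range over $1,\dots,1/a$.

A \emph{shape} is the closure of a bounded open set with $C^2$ boundary and connected exterior. Its outer normal is $\nu$. The rate $g$ and the equilibrium concentration $\ceq$ may depend on the volume of the particle, and we write $g_i=g(|K_i|)$ and $\ceq_i=\ceq(|K_i|)$. With $\Gamma_\e(t)=\bigcup_i(z_i+a\,\partial K_i(t))$ and $Du=\frac12(\nabla u+\nabla u^T)$, the microscopic problem is
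\begin{gather}
\left\{\begin{aligned}
&-\Delta u_\e+\nabla p_\e=b,\quad \dive u_\e=0&&\text{in }\Omega_\e(t),\\
&u_\e=aV_i\nu&&\text{on }\Gamma_\e(t),\\
&(2Du_\e-p_\e I)n=0\ \text{ on }\Sigma_1,&&u_\e=0\ \text{ on }\Sigma_2,
\end{aligned}\right.\label{stokes}\\
\left\{\begin{aligned}
&\partial_tc_\e+u_\e\cdot\nabla c_\e-\Delta c_\e=F(c_\e)&&\text{in }\Omega_\e(t),\\
&a\,\partial_\nu c_\e=g_i(c_\e-\ceq_i)&&\text{on }\Gamma_\e(t),\\
&c_\e=0\ \text{ on }\Sigma_1,&&\partial_nc_\e=0\ \text{ on }\Sigma_2,
\end{aligned}\right.\label{conc}\\
V_i(t,y)=g_i\bigl(c_\e(t,z_i+ay)-\ceq_i\bigr)\qquad\text{for }y\in\partial K_i(t).\label{law}
\end{gather}
The initial data are $K_i(0)$ and $c_{\e,0}$. This is the system of \cite{EH} for $\alpha=3$, with the surface average removed from \eqref{law}.

We write $C^{5/2}=C^{2,1/2}$, and $C^{l,l/2}$ for parabolic H\"older spaces.

\begin{definition}
A \emph{solution} of \eqref{stokes}--\eqref{law} consists of:
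\begin{itemize}
\item disjoint particles in $\Omega$, moved by diffeomorphisms of class $C^{5/2,5/4}$;
\item a weak solution $u_\e\in L^\infty_tH^1_x$ of \eqref{stokes};
\item a weak solution $c_\e\in C_tL^2_x\cap L^2_tH^1_x$ of \eqref{conc}, of class $C^{5/2,5/4}$ near $\Gamma_\e$, such that \eqref{law} holds pointwise.
\end{itemize}
Function spaces on moving domains are defined by pullback.
\end{definition}

\subsection{The cell problems and the limit system}

For a shape $K$, let $\omega_K$ solve
\[
\Delta\omega_K=0\ \text{ in }\R^3\setminus K,\qquad -\partial_\nu\omega_K=g(|K|)(1-\omega_K)\ \text{ on }\partial K,\qquad \omega_K(\infty)=0.
\]
Set $\Capa(K)=-\int_{\partial K}\partial_\nu\omega_K$. The symmetric matrix $\mathcal R(K)$ is defined by
\[
\mathsf e\cdot\mathcal R(K)\mathsf e=\min\Bigl\{\int_{\R^3}2|DW|^2:\ W\in\dot H^1(\R^3)^3,\ \dive W=0,\ W=\mathsf e\text{ on }K\Bigr\}.
\]
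A family $\sigma\mapsto\K(\sigma)$ solves the \emph{cell flow} if its normal velocity is $g(|\K|)(1-\omega_\K)$.

Fix a $C^\infty$ model shape $K^*\subset B_M$ of any topology, with boundary $\Gamma^*$ and normal $\nu^*$. Finitely many model shapes could be admitted with only notational changes. Let $\Xi$ be a compact metric space of labels, not necessarily of finite dimension. Let $\mathcal D\subset\Xi\times\R$ be compact, with fibres that are intervals containing a fixed neighbourhood of $0$.

\begin{definition}
A \emph{regular family of orbits} is a family $\K(\xi,\sigma)=\Theta_{\xi,\sigma}(K^*)$, $(\xi,\sigma)\in\mathcal D$, such that:
\begin{itemize}
\item each $\sigma\mapsto\K(\xi,\sigma)$ solves the cell flow;
\item $\Theta_{\xi,\sigma}$ is a diffeomorphism of $\R^3$ which is the identity outside $B_M$;
\item $\Theta$ and $\Theta^{-1}$ are bounded in $C^8$ as functions of $(\sigma,y)$, uniformly in $\xi$;
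\item the map $(\xi,\sigma)\mapsto\Theta_{\xi,\sigma}\in C^2(B_M)$ is Lipschitz.
\end{itemize}
\end{definition}

Let $f_0=\dd x\,f_0(x,\mathrm d\xi)$ be a probability measure with bounded spatial density, supported in a compact set $\mathcal Z\subset\overline\Omega\times\Xi$. Writing $\K=\K(\xi,\sigma(t,x,\xi))$, the limit system is
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\partial_t\sigma=c-\ceq(|\K|),\quad\sigma(0)=0,\\
&\partial_tc+u\cdot\nabla c-\Delta c=F(c)-q,&&q=\int_\Xi\Capa(\K)\bigl(c-\ceq(|\K|)\bigr)f_0(x,\mathrm d\xi),\\
&-\Delta u+\nabla p+\mathcal Mu=b,\quad\dive u=0,&&\mathcal M=\int_\Xi\mathcal R(\K)f_0(x,\mathrm d\xi),
\end{aligned}\right.
\end{equation}
with the same conditions on $\Sigma_1$ and $\Sigma_2$ as above. The shapes $\K$ then move by \eqref{intro}. The distribution $f(t)$ is the image of $f_0$ under $(x,\xi)\mapsto(x,\K)$.

A solution of \eqref{limit} is \emph{regular} on $[0,T]$ if $c\in C^{5/2,5/4}([0,T]\times\overline\Omega)$, if $u(t)$ is Lipschitz uniformly in $t$, and if $(\xi,\sigma(t,x,\xi))\in\mathcal D$ for all $t\le T$ and $(x,\xi)\in\mathcal Z$.

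\subsection{Assumptions and notation}

Let $\pi^*$ be the nearest point projection onto $\Gamma^*$. For $h$ small in $C^1(\Gamma^*)$, define the diffeomorphism
\[
\Lambda_h(y)=y+\theta(y)\,h(\pi^*y)\,\nu^*(\pi^*y).
\]
Here $\theta$ is a smooth cut-off, equal to $1$ near $\Gamma^*$ and supported in a tubular neighbourhood inside $B_M$. We assume the following.
\begin{itemize}
\item[(A1)] There is $d>0$ with $|z_i-z_j|\ge d\e$ for $i\ne j$ and $\dist(z_i,\partial\Omega)\ge d\e$.
\item[(A2)] The functions $g>0$ and $\ceq$ are smooth on $(0,\infty)$. The function $F$ is Lipschitz on $\R$, and $b$ is Lipschitz on $[0,T]\times\overline\Omega$.
\item[(A3)] $K_i(0)=\Theta_{\xi_i,0}\circ\Lambda_{h_i^0}(K^*)$ with $(z_i,\xi_i)\in\mathcal Z$ and $h_i^0\in C^{5/2}(\Gamma^*)$. The function $c_{\e,0}$ satisfies the Robin condition in \eqref{conc}.
\end{itemize}

Given a regular solution of \eqref{limit}, set
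\[
\sigma_i(t)=\sigma(t,z_i,\xi_i),\qquad s_i=\dot\sigma_i,\qquad \bar K_i(t)=\K(\xi_i,\sigma_i(t)).
\]
After pulling back by $\Theta$, Schauder theory shows that $\omega_{\K(\xi,\sigma)}$ is bounded in $C^4$ jointly in $(\sigma,y)$. We extend it into $\K(\xi,\sigma)$ with the same bound, and denote the extension for $\bar K_i(t)$ by $\omega_i(t,y)$.

Let $B_i=B_{d\e/2}(z_i)$ and $B_i'=B_{d\e/4}(z_i)$. Let $\zeta_i\in C_c^\infty(B_i)$ be rescaled copies of one cut-off, with $0\le\zeta_i\le1$ and $\zeta_i=1$ on $B_i'$. The approximate concentration is
\begin{equation}\label{capp}
\capp=c+\chi,\qquad \chi(t,x)=-\sum_is_i(t)\,\zeta_i(x)\,\omega_i\Bigl(t,\frac{x-z_i}{a}\Bigr).
\end{equation}
With $e_0=c_{\e,0}-\capp(0)$ and the $4$-Wasserstein distance $\mathcal W_4$, the total error in the data is
\begin{gather*}
\E=\e+\eta+\|e_0\|_{L^\infty}+\max_i\Bigl(\|h_i^0\|_{C^{5/2}}+\|e_0(z_i+a\,\cdot)\|_{C^{5/2}(B_{4M}\setminus K_i(0))}\Bigr),\\
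\eta=\mathcal W_4\Bigl(a\sum_i\delta_{(z_i,\xi_i)},f_0\Bigr).
\end{gather*}
Constants $C$, and those implicit in $\lesssim$, may depend on $T$, $\Omega$, $\Sigma_1$, $\Sigma_2$, $d$, the functions in (A2), the family of orbits, $f_0$ and the limit solution. They do not depend on $\e$, on $i$, or on the microscopic initial data.

\subsection{Existence and convergence}

Let $f_\e(t)=a\sum_i\delta_{(z_i,K_i(t))}$, and equip the set of shapes with the Hausdorff distance.

\begin{theorem}\label{main}
Assume \textup{(A1)--(A3)}, and let $(c,u,\sigma)$ be a regular solution of \eqref{limit} on $[0,T]$. There are $\E_0>0$ and $C$ such that the following holds whenever $\E\le\E_0$.
\begin{itemize}
\item[(i)] Problem \eqref{stokes}--\eqref{law} has a solution on $[0,T]$.
\item[(ii)] Every solution on $[0,T]$, or on a shorter interval, has the form
\[
K_i(t)=\Theta_{\xi_i,\sigma_i(t)}\circ\Lambda_{h_i(t)}(K^*),
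\]
and it satisfies, for all $t$,
\begin{multline*}
\max_i\|h_i(t)\|_{C^{5/2}(\Gamma^*)}+\|c_\e-\capp\|_{L^\infty(\Omega_\e(t))}+\|c_\e-c\|_{L^6(\Omega_\e(t))}\\
+\|u_\e-u\|_{L^6(\Omega_\e(t))}+\mathcal W_4\bigl(f_\e(t),f(t)\bigr)\le C\E .
\end{multline*}
\end{itemize}
\end{theorem}

As in \cite{EH}, the theorem starts from a regular limit solution. The next result provides one for arbitrary smooth shapes.

\begin{proposition}\label{limex}
Assume \textup{(A2)}.
\begin{itemize}
\item[(i)] Let $\Xi$ be a set of diffeomorphisms of $\R^3$ which are the identity outside $B_M$. Suppose that $\Xi$ is compact in $C^\infty$, and give it the $C^4$ distance. Then, for some $\sigma_0>0$, there is a regular family of orbits on $\Xi\times[-\sigma_0,\sigma_0]$ with $\Theta_{\xi,0}=\xi$.
\item[(ii)] Consider any regular family on $\mathcal D=\Xi\times[-\sigma_0,\sigma_0]$, and let $\mathcal Z=\overline\Omega\times\Xi$. Suppose that $\partial\Omega$ is smooth, that $\Sigma_1$ and $\Sigma_2$ are unions of its components, and that $x\mapsto f_0(x,\cdot)$ is Lipschitz into the dual of $\mathrm{Lip}(\Xi)$. Let $c(0)\in C^{5/2}(\overline\Omega)$ satisfy the boundary conditions and the first-order compatibility condition on $\Sigma_1$. Then \eqref{limit} has a regular solution up to time $T$, or up to the first time at which $|\sigma|$ reaches $\sigma_0$ if that is earlier.
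\end{itemize}
\end{proposition}

\begin{remark}\leavevmode
\begin{enumerate}
\item Prepared data always exist. By Lemma~\ref{cons} at $t=0$, the function $\capp(0)$ violates the Robin condition by $O(a+\max\|h_i^0\|_{C^{5/2}})$ in $C^{3/2}$ of the cell variable. Add a function of this size in $C^{5/2}$ that is supported near the particle, vanishes on its surface and has the missing normal derivative. Then $\E\lesssim\e+\eta+\max\|h_i^0\|_{C^{5/2}}$.
\item We have $\eta\to0$ whenever the initial empirical measures converge weakly to $f_0$. For identical shapes on the lattice in the unit cube, $\eta\lesssim\e$. The order $\e$ cannot be improved, since $\e^{-3}$ points are at $\mathcal W_4$ distance $\gtrsim\e$ from any bounded density.
\end{enumerate}
\end{remark}

\subsection{Interpretation and examples}

\begin{example}[Balls]
For $K=\overline B_r$ we have
\[
\Capa(K)=\frac{4\pi gr^2}{1+gr},\qquad\mathcal R(K)=6\pi rI,
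\]
and the cell flow is $\mathrm dr/\mathrm d\sigma=g/(1+gr)$. Thus \eqref{limit} becomes the critical limit system of \cite{EH}. The orbits are regular as long as the radii stay in a compact subset of $(0,\infty)$. The structural conditions of \cite{EH} guarantee this on every bounded time interval. On any such interval on which $c$ and $u$ have the stated regularity, freely evolving balls remain $O(\E)$-close to balls and have the same limit as the averaged model.
\end{example}

\begin{example}[A single internal variable]
If $\ceq$ is constant, then $\sigma$ does not depend on $\xi$. Put $m(x,\sigma)=\int|\K(\xi,\sigma)|f_0(x,\mathrm d\xi)$. Since $\partial_\sigma|\K|=\Capa(\K)$, the system closes as
\[
\partial_t\bigl(c+m(x,\sigma)\bigr)+u\cdot\nabla c-\Delta c=F(c),\qquad\partial_t\sigma=c-\ceq,\qquad\mathcal M=\mathcal M(x,\sigma).
\]
The coefficients $m$ and $\mathcal M$ can be computed in advance from the cell flow, however diverse the shapes are.
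\end{example}

\section{Fixed-point argument and passage to the limit}\label{s3}

We prescribe the deviation of the interface speeds from their limits, solve for the remaining unknowns, and recompute the deviation from \eqref{law}. We always take $\e$ so small that $5Ma\le d\e/4$. Write
\[
\bar Y_i=\Theta_{\xi_i,\sigma_i(t)},\qquad Y_i=\bar Y_i\circ\Lambda_{h_i(t)},\qquad K_i=Y_i(K^*),\qquad D_k=B_{kM}\setminus K^*,
\]
and $\hat\phi_i(t,y)=\phi(t,z_i+aY_i(t,y))$ for a function $\phi$ on the fluid domain. The normal velocity of $\bar K_i$, pulled back to $\Gamma^*$, is
\[
\bar V_i=s_i\,g(|\bar K_i|)\,(1-\omega_i)\circ\bar Y_i .
\]

By $|\phi|_{l,t}$ we denote the $C^{l,l/2}$ norm of $\phi$ on the time interval $[0,t]$, \emph{computed in the fast time} $\tau=t/a^2$. For $w=(w_i)$ with $w_i\in C^{5/2,5/4}([0,t_1]\times\Gamma^*)$, set
\begin{gather*}
I(t)=\max_i\int_0^t\|w_i(s)\|_{C^{5/2}}\dd s,\qquad E(t)=\E+I(t),\\
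[w]_t=\max_i\Bigl(\sup_{s\le t}\|w_i(s)\|_{C^2}+\sup_{s<s'\le t}\frac{a\|w_i(s)-w_i(s')\|_{C^1}}{|s-s'|^{1/2}}\Bigr).
\end{gather*}
Both $I(t)$ and $[w]_t$ are continuous in $t$, and $[w]_t\lesssim\max_i|w_i|_{5/2,t}$. We call $w$ \emph{admissible} if $E(t_1)\le\delta_*$ and $[w]_{t_1}\le1$. The small constant $\delta_*$ is fixed in Section~\ref{s4}.

In the next three propositions, $w$ is admissible, $0<t\le t_1\le T$, and the constants do not depend on $w$ or $t_1$.

\begin{proposition}\label{P1}
There are unique $h_i$ with $h_i(0)=h_i^0$ such that the normal velocity of $K_i$ satisfies $V_i\circ Y_i=\bar V_i+w_i$. Moreover,
\[
|h_i|_{5/2,t}\lesssim E(t),\qquad\|h_i(t)-h_i(t')\|_{C^2}\lesssim|t-t'|^{1/2}.
\]
\end{proposition}

\begin{proposition}\label{P2}
The solution of \eqref{stokes} in this geometry satisfies
\[
\|u_\e(t)\|_{H^1(\Omega_\e(t))}\lesssim1,\qquad\|u_\e-u\|_{L^6(\Omega_\e(t))}\lesssim E(t),\qquad|a\hat u_{\e,i}|_{1/2,t}\lesssim a^{1/2}\ \text{ on }D_4.
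\]
\end{proposition}

\begin{proposition}\label{P3}
With this geometry and this flow, \eqref{conc} has a unique weak solution, which is of class $C^{5/2,5/4}$ near the particles. The function $(\mathcal Tw)_i:=g_i(\hat c_{\e,i}-\ceq_i)-\bar V_i$ on $\Gamma^*$ and the concentration error satisfy
\[
\|c_\e-\capp\|_{L^\infty(\Omega_\e(t))}+\max_i|(\mathcal Tw)_i|_{5/2,t}\le C_1E(t).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Consider the set
\[
\mathcal S=\bigl\{w:\ |w_i|_{5/2,t}\le C_1\E e^{C_1t}\text{ for all }i\text{ and all }t\in(0,T]\bigr\}.
\]
For $w\in\mathcal S$ we have $E(t)\le\E e^{C_1t}$. Hence $w$ is admissible if $\E_0$ is small, and Proposition~\ref{P3} gives $\mathcal Tw\in\mathcal S$. For fixed $\e$, the set $\mathcal S$ is convex and compact in the uniform topology.

To see that $\mathcal T$ is continuous, let $w^k\to w$ in $\mathcal S$. By the uniform bounds, a subsequence of the heights converges in $C_tC^2\cap C^1_tC^1$. Along a further subsequence, the pulled-back concentrations converge weakly in the energy space, strongly in $L^2$, and uniformly on $\Gamma^*$. For each $t$, every weak limit point of the pulled-back velocities solves the limiting Stokes problem, so these converge as well. The limits solve the three problems of Propositions~\ref{P1}--\ref{P3} for $w$. These are uniquely solvable, so $\mathcal Tw^k\to\mathcal Tw$.

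Schauder's theorem now gives a fixed point. The identity $\mathcal Tw=w$ is exactly \eqref{law}.

(ii) Take any solution. As long as its interfaces are $C^1$-close to those of $\bar K_i$, they are given by heights $h_i\in C^{5/2,5/4}$. By \eqref{law}, $w_i=V_i\circ Y_i-\bar V_i$ has the same regularity. At $t=0$, Lemma~\ref{cons} and the definition of $\E$ give $\|w_i(0)\|_{C^2}\lesssim\E$. Therefore $w$ is admissible for a short time.

On every interval on which $w$ is admissible, we have $w=\mathcal Tw$. Proposition~\ref{P3} and Gronwall's inequality then yield
\[
\max_i|w_i|_{5/2,t}+E(t)\lesssim\E .
\]
For small $\E_0$, this improves both admissibility conditions and keeps the heights small. By continuity of $I(t)$ and $[w]_t$, the bound holds on the whole interval of existence.

The estimates for $h_i$, $c_\e-\capp$ and $u_\e-u$ follow from the propositions. The estimate for $c_\e-c$ follows from \eqref{chi} below. Finally, $(x,\xi)\mapsto\K(\xi,\sigma(t,x,\xi))$ is Lipschitz by Lemma~\ref{shape}. Transporting an optimal initial plan gives $\mathcal W_4(f_\e(t),f(t))\lesssim\eta+\max_i\|h_i\|_{L^\infty}$.
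\end{proof}

\section{Proof of Proposition~\ref{P1}: the interfaces}\label{s4}

We drop the index $i$. On $\Gamma^*$ we have $Y=\Theta_{\xi,\sigma(t)}(y+h\nu^*)$. The unit normal $\nu\circ Y$ is a function of $(t,y,h,\nabla h)$, and
\begin{equation}\label{kin}
V\circ Y=\mathsf A\,\partial_th+\mathsf B,\qquad\mathsf A=\nu\cdot\nabla\Theta\,\nu^*,\qquad\mathsf B=s\,\nu\cdot\partial_\sigma\Theta .
\end{equation}
For small $(h,\nabla h)$ we have $\mathsf A\gtrsim1$, and $\mathsf B(t,y,0,0)=\bar V$. The equation to be solved is therefore
\begin{equation}\label{HJ}
\partial_th=H(t,y,h,\nabla h),\qquad H=H_0+w(t,y)H_1,\qquad H_0(t,y,0,0)=0.
\end{equation}
Here $H_0=(\bar V-\mathsf B)/\mathsf A$ and $H_1=1/\mathsf A$. They are Lipschitz in $t$ and bounded in $C^5$ in the other variables. Solutions are unique, because the difference of two solutions solves a homogeneous linear transport equation.

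The characteristics $Z=(y,z,p)$ of \eqref{HJ} satisfy
\[
\dot y=-H_p,\qquad\dot z=H-p\cdot H_p,\qquad\dot p=H_y+pH_z,
\]
and start from $(y_0,h^0(y_0),\nabla h^0(y_0))$. If $w=0$ and $h^0=0$, the solution is $\bar Z=(\bar y,0,0)$, where $\bar y(t,\cdot)$ is a diffeomorphism of $\Gamma^*$ with uniform $C^3$ bounds. The term $wH_1$ perturbs the vector field by $O(\|w(t)\|_{C^{5/2}})$ in $C^{3/2}$, and the unperturbed field is of class $C^4$. As long as $Z-\bar Z$ is small in $C^{3/2}(\Gamma^*)$, it follows that
\[
\|(Z-\bar Z)(t)\|_{C^{3/2}}\lesssim\|h^0\|_{C^{5/2}}+\int_0^t\bigl(\|Z-\bar Z\|_{C^{3/2}}+\|w\|_{C^{5/2}}\bigr)\dd s .
\]
Gronwall's inequality bounds the left-hand side by $CE(t)$.

For small $\delta_*$, the map $y(t,\cdot)$ is thus a diffeomorphism for all $t\le t_1$. Then $h=z\circ y^{-1}$ solves \eqref{HJ}, and $\nabla h=p\circ y^{-1}$. No derivative is lost:
\[
\|h(t)\|_{C^{5/2}}\lesssim E(t).
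\]
We also choose $\delta_*$ so small that $\Lambda_h$ is a uniformly regular diffeomorphism.

Since $[w]_{t_1}\le1$, equation \eqref{HJ} gives $\|\partial_th\|_{C^{3/2}}\lesssim1$. Interpolation between $C^{3/2}$ and $C^{5/2}$ yields
\[
\|h(t)-h(t')\|_{C^2}\lesssim|t-t'|^{1/2}=a|\tau-\tau'|^{1/2}.
\]
Using \eqref{HJ} once more, $|\partial_\tau h|_{1/2,t}\lesssim a^2$, and $\nabla h$ is Lipschitz in $\tau$ with constant $Ca^2$. H\"older quotients with $|\tau-\tau'|\ge1$ are controlled by supremum norms. As $a\le\E$, we conclude that $|h|_{5/2,t}\lesssim E(t)$. \qed

\section{Proof of Proposition~\ref{P2}: estimate of $u_\e-u$}\label{s5}

Call $\phi\in H^1(\Omega_\e)^3$ a \emph{test field} if $\dive\phi=0$ and $\phi=0$ on $\Gamma_\e\cup\Sigma_2$. We extend test fields by zero, so that Korn's inequality in $\Omega$ applies to them. The weak form of \eqref{stokes} is
\[
2\int Du_\e:D\phi=\int b\cdot\phi\qquad\text{for all test fields }\phi.
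\]
The boundary values $aV_i\nu$ are $O(a)$ in $C^{3/2}$ of the cell variable. Lemma~\ref{lift} and the Lax--Milgram theorem give a unique solution with $\|u_\e\|_{H^1}\lesssim1$.

\medskip\noindent\emph{Step 1: Correctors.}
Fix $t$. Let $W_i(y)$ be the minimizer in the definition of $\mathcal R(K_i)$, with $\mathsf e=u(t,z_i)$, and let $S_i$ be its stress tensor. Then $\|W_i\|_{L^6(\R^3)}\lesssim1$. For $|y|\ge2M$ we have $|W_i|\lesssim|y|^{-1}$ and $|\nabla W_i|+|S_i|\lesssim|y|^{-2}$; see \cite[Chapter V]{Ga}.

We now regard $W_i$ as a function of $x=z_i+ay$ and scale $S_i$ accordingly. On the annulus $A_i=B_i\setminus B_i'$ we then have $\e^{-1}|W_i|+|\nabla W_i|+|S_i|\lesssim\e$, and
\[
\int_{\partial B_i'}S_in=-a\,\mathcal R(K_i)u(z_i),\qquad\int_{A_i}\nabla\zeta_i\cdot W_i=0 .
\]
Subtracting from $\zeta_iW_i$ a Bogovski\u{\i} correction on $A_i$ gives a divergence-free field $\tilde W_i\in H^1_0(B_i)^3$. It equals $W_i$ in $B_i'$, and it satisfies
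\[
\|\nabla\tilde W_i\|_{L^2(A_i)}\lesssim\e^{5/2},\qquad\Bigl\|\sum_i\tilde W_i\Bigr\|_{L^6}\lesssim\e .
\]

Let $\phi$ be a test field. We integrate by parts in $B_i'$ and use $\int_{\partial B_i'}|\phi-\fint_{B_i}\phi|\lesssim\int_{B_i}|\nabla\phi|$. This gives
\begin{equation}\label{drag}
\Bigl|2\int D\tilde W_i:D\phi+a\,\mathcal R(K_i)u(z_i)\cdot\fint_{B_i}\phi\Bigr|\lesssim\e^{5/2}\|\nabla\phi\|_{L^2(B_i)} .
\end{equation}

\medskip\noindent\emph{Step 2: The error estimate.}
Let $v$ be the field of Lemma~\ref{lift} with boundary values $aV_i\nu-u+u(z_i)$, so that $\|v\|_{H^1}\lesssim a^{2/3}$. Then
\[
\phi=u_\e-u+\sum_i\tilde W_i-v
\]
is a test field. We use the weak forms for $u_\e$ and $u$, and sum \eqref{drag} over the $\e^{-3}$ particles:
\[
2\int|D\phi|^2\le\Bigl|\int_\Omega\mathcal Mu\cdot\phi-a\sum_i\mathcal R(K_i)u(z_i)\cdot\fint_{B_i}\phi\Bigr|+C\e\|\nabla\phi\|_{L^2}.
\]
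By Lemma~\ref{shape}, we may replace $K_i$ by $\bar K_i$ at the cost of $CE(t)\|\phi\|_{L^1}$. By Lemma~\ref{sample}, the remaining difference is at most $C(\e+\eta)\|\phi\|_{H^1}$. Hence $\|\phi\|_{H^1}\lesssim E(t)$, and $\|u_\e-u\|_{L^6}\lesssim E(t)$ follows.

\medskip\noindent\emph{Step 3: Local regularity in space.}
The field $u_\e(t,z_i+a\,\cdot)$ solves the Stokes equations in $B_{5M}\setminus K_i$. The force is $O(a^2)$ in $L^\infty$, and the boundary values on $\partial K_i$ are $O(a)$ in $C^{3/2}$. By scaling, the $L^6$ norm of this field and the $L^2$ norm of its gradient are $O(a^{-1/2})$. The surfaces $\partial K_i$ are uniformly of class $C^{5/2}$. Local regularity for the Stokes system therefore gives
\begin{equation}\label{uC1}
\|\hat u_{\e,i}(t)\|_{C^1(D_4)}\lesssim a^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 4: Regularity in time.}
Let $\vartheta=|t-t'|/a^2\le1$. By Proposition~\ref{P1} and $[w]_{t_1}\le1$,
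\[
\|Y_i(t)-Y_i(t')\|_{C^2}+\|(V_i\circ Y_i)(t)-(V_i\circ Y_i)(t')\|_{C^1}\lesssim\vartheta^{1/2}.
\]
Let $\Psi\colon\Omega_\e(t')\to\Omega_\e(t)$ be given by $Y_i(t)\circ Y_i(t')^{-1}$ in each cell variable, and by the identity elsewhere. Let $\mathcal P$ be its Piola transform \eqref{piola}, which maps the test fields at time $t'$ onto those at time $t$. With $\mathcal N=\bigcup_iB_{2Ma}(z_i)$,
\[
\|(\nabla\mathcal P\phi)\circ\Psi-\nabla\phi\|_{L^2}\lesssim\vartheta^{1/2}\bigl(\|\nabla\phi\|_{L^2}+a^{-1}\|\phi\|_{L^2(\mathcal N\cap\Omega_\e)}\bigr).
\]
By Poincar\'e's inequality around each particle, the bracket is $\lesssim\|\nabla\phi\|_{L^2}$ for test fields and $\lesssim1$ for $\phi=u_\e(t')$.

Changing variables, we see that $\mathcal Pu_\e(t')$ satisfies the weak form at time $t$ up to an error $C\vartheta^{1/2}\|\nabla\phi\|_{L^2}$. Its boundary values differ from those of $u_\e(t)$ by $O(a\vartheta^{1/2})$ in $C^1$ of the cell variable. Lemma~\ref{lift} and the energy estimate give $\|u_\e(t)-\mathcal Pu_\e(t')\|_{H^1}\lesssim\vartheta^{1/2}$. Consequently,
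\[
\|\hat u_{\e,i}(t)-\hat u_{\e,i}(t')\|_{L^6(D_4)}\lesssim a^{-1/2}\vartheta^{1/2}.
\]
We interpolate with \eqref{uC1}, using $\|\cdot\|_{L^\infty}\lesssim\|\cdot\|_{L^6}^{2/3}\|\cdot\|_{C^1}^{1/3}$. The same difference is then $O(a^{-1/2}\vartheta^{1/3})$ in $L^\infty$. Since $\frac13>\frac14$, the last claim of the proposition follows. \qed

\section{Proof of Proposition~\ref{P3}: estimate of $c_\e-\capp$}\label{s6}

After pullback to $\Omega_\e(0)$, problem \eqref{conc} is a semilinear parabolic problem with a Lipschitz nonlinearity and a drift in $L^\infty_tL^6_x$. It has a unique weak solution by Galerkin's method. Near the particles the coefficients are H\"older continuous, by Propositions~\ref{P1} and~\ref{P2}, and the initial value is compatible, by (A3). The solution is therefore of class $C^{5/2,5/4}$ there \cite[Chapter IV]{LSU}.

It remains to prove the uniform bounds. We fix $t$, work on $[0,t]$, and write $E=E(t)$ and $e=c_\e-\capp$.

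\subsection{Consistency of the approximation}

The functions $\omega_i$ and $\partial_t\omega_i$ are bounded, harmonic outside $B_M$, and decay at infinity. Hence $|\chi|+|\partial_t\chi|\lesssim a/(a+|x-z_i|)$ in $B_i$, and
\begin{equation}\label{chi}
\|\chi\|_{L^\infty}\lesssim1,\qquad\|\chi\|_{L^6}+\|\partial_t\chi\|_{L^6}\lesssim\e .
\end{equation}
Moreover,
\begin{equation}\label{lap}
-\Delta\chi=\sum_is_i\psi_i+a^{-2}\sum_is_i\,(\Delta_y\omega_i)\Bigl(\frac{x-z_i}a\Bigr).
\end{equation}
Here $\psi_i$ collects the terms with derivatives of $\zeta_i$. It is supported in $A_i$ and satisfies $|\psi_i|\lesssim1$. By the divergence theorem, $\int\psi_i=a\Capa(\bar K_i)$. The function $\Delta_y\omega_i$ vanishes outside $\bar K_i$.

Let $r_i=a\,\partial_\nu\capp-g_i(\capp-\ceq_i)$ be the residual in the Robin condition.

\begin{lemma}\label{cons}
On $D_4$, respectively on $\Gamma^*$,
\[
|(\Delta_y\omega_i)\circ Y_i|_{1/2,t}+|\hat r_i|_{3/2,t}+\bigl|g_i(\widehat{\capp}_{,i}-\ceq_i)-\bar V_i\bigr|_{5/2,t}\lesssim|h_i|_{5/2,t}+a\lesssim E .
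\]
The corresponding bounds in $C^l$ hold at $t=0$, with $\|h_i^0\|_{C^{5/2}}+a$ on the right.
\end{lemma}

\begin{proof}
Since $c\in C^{5/2,5/4}$, replacing $c(t,z_i+ay)$ by $c(t,z_i)$ changes the three expressions by $O(a)$. The volume difference $|K_i|-|\bar K_i|$ is the integral over $\Gamma^*$ of a regular function of $(t,y,h_i)$ that vanishes for $h_i=0$. Thus we may also replace $g_i$ and $\ceq_i$ by their values $\bar g_i$ and $\bar c_i^{\mathrm{eq}}$ at $|\bar K_i|$, at the cost of $C|h_i|_{5/2,t}$.

After these replacements, $\capp$ has become $C_i=c(t,z_i)-s_i\omega_i$. The three expressions are then functions of the height and, in the second case, of its gradient. These functions are of class $C^2$, $C^3$ and $C^4$, respectively, and they depend on time only through $\sigma_i$ and $s_i$. All three vanish for $h_i=0$, because $\omega_i$ is harmonic outside $\bar K_i$ and
\[
\partial_\nu C_i=s_i\bar g_i(1-\omega_i)=\bar g_i(C_i-\bar c_i^{\mathrm{eq}})\qquad\text{on }\partial\bar K_i .
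\]
The mean value theorem and the product rule in H\"older spaces give the claim.
\end{proof}

\subsection{The estimate in $L^\infty$}

\emph{Step 1: The error equation.}
Write $D_t=\partial_t+u_\e\cdot\nabla$. For $\varphi\in H^1(\Omega_\e)$ vanishing on $\Sigma_1$, equations \eqref{conc}, \eqref{limit} and \eqref{lap} give
\[
\langle D_te,\varphi\rangle+\int\nabla e\cdot\nabla\varphi+\frac1a\int_{\Gamma_\e}g_ie\varphi=\int\bigl(F(c_\e)-F(c)\bigr)\varphi+\sum_{k=1}^4I_k ,
\]
where
\begin{align*}
I_1&=\int\Bigl(q-\sum_is_i\psi_i\Bigr)\varphi,&
I_2&=\int\chi\,u_\e\cdot\nabla\varphi-\int\bigl((u_\e-u)\cdot\nabla c+\partial_t\chi\bigr)\varphi,\\
I_3&=-a^{-2}\sum_i\int s_i(\Delta_y\omega_i)\varphi,&
I_4&=\int_{\Gamma_\e}\bigl(a^{-1}r_i+aV_i\chi\bigr)\varphi .
\end{align*}
Let $\|\varphi\|_*=\|\varphi\|_{W^{1,4/3}(\Omega_\e)}$. By Lemma~\ref{ext}, we may extend $\varphi$ to $\Omega$, and $\|\varphi\|_{L^2(\Omega)}\lesssim\|\varphi\|_*$.

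For $I_1$, the particles have total volume $O(a^2)$, so integrating $q\varphi$ over all of $\Omega$ costs $Ca\|\varphi\|_*$. Next,
\[
\Bigl|\int\psi_i\varphi-a\Capa(\bar K_i)\fint_{B_i}\varphi\Bigr|\lesssim\e\int_{B_i}|\nabla\varphi| .
\]
Lemma~\ref{sample} now yields $|I_1|\lesssim E\|\varphi\|_*$.

For $I_2$, Proposition~\ref{P2} and \eqref{chi} give
\[
\|\chi u_\e\|_{L^4}\lesssim\|\chi\|_{L^4}+\|u_\e-u\|_{L^4}\lesssim E .
\]
The other two terms are $O(E)$ in $L^2$. Hence $|I_2|\lesssim E\|\varphi\|_*$.

For $\varphi\ge0$, Lemma~\ref{cons} shows that
\[
|I_3|\lesssim\frac{E}{a^2}\int_{\mathcal N\cap\Omega_\e}\varphi,\qquad|I_4|\lesssim\frac Ea\int_{\Gamma_\e}\varphi .
\]
Finally, $|F(c_\e)-F(c)|\le L(|e|+|\chi|)$, where $L$ is the Lipschitz constant of $F$.

\medskip\noindent\emph{Step 2: A barrier.}
Let
\[
\beta(x)=\sum_i\zeta_i(x)\bigl(1+a^{-2}|x-z_i|^2\bigr)^{-1/2}.
\]
Since $-\Delta(1+|y|^2)^{-1/2}=3(1+|y|^2)^{-5/2}$, we have
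\[
0\le\beta\le1,\qquad|\nabla\beta|\lesssim a^{-1},\qquad-\Delta\beta\ge C^{-1}a^{-2}\mathbf 1_{\mathcal N}-C .
\]
Moreover,
\[
\int(u_\e\cdot\nabla\beta)\varphi=-\int\beta u_\e\cdot\nabla\varphi-\int_{\Gamma_\e}aV_i\beta\varphi,\qquad\|\beta u_\e\|_{L^4}\lesssim1 .
\]
Put $\tilde e=\pm e-C_2E\beta$, with $C_2$ so large that the contribution of $-\Delta\beta$ dominates $I_3$. Then, for $\varphi\ge0$,
\begin{equation}\label{sub}
\langle D_t\tilde e,\varphi\rangle+\int\nabla\tilde e\cdot\nabla\varphi+\frac1a\int_{\Gamma_\e}g_i\tilde e\varphi\le L\int|\tilde e|\varphi+CE\|\varphi\|_*+\frac{CE}a\int_{\Gamma_\e}\varphi .
\end{equation}
Also, $\tilde e=0$ on $\Sigma_1$ and $\tilde e(0)\le E$.

\medskip\noindent\emph{Step 3: De Giorgi iteration.}
Denote the time variable by $s\in[0,t]$. Let $\check e=\exp(-(L+1)s)\,\tilde e$ and $\varphi_k=(\check e-k)_+$, and let $U_k(s)=\{\check e(s)>k\}$. We take $k\ge k_0=C_3E$ and test \eqref{sub} with $\varphi_k$.

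Since $g_i\gtrsim1$, the Robin term dominates the last term in \eqref{sub} if $C_3\ge1$ is large. The field $u_\e$ is divergence free, its normal component on $\Gamma_\e$ equals the speed of the boundary, and it vanishes on $\Sigma_2$. Also $\varphi_k=0$ on $\Sigma_1$. The transport theorem thus gives
\[
\langle D_t\check e,\varphi_k\rangle=\frac12\frac{\mathrm d}{\mathrm ds}\|\varphi_k\|^2_{L^2}.
\]
By H\"older's inequality, $\|\varphi_k\|_*\lesssim|U_k|^{1/4}\|\varphi_k\|_{H^1}$. As $\varphi_k(0)=0$, we arrive at
\[
\sup_{s\le t}\|\varphi_k\|_{L^2}^2+\int_0^t\|\varphi_k\|_{H^1}^2\dd s\lesssim E^2\mu(k),\qquad\mu(k):=\int_0^t|U_k(s)|^{1/2}\dd s .
\]

Lemma~\ref{ext} implies $\|\varphi\|_{L^{14/3}}\lesssim\|\varphi\|_{L^2}^{1/7}\|\varphi\|_{H^1}^{6/7}$. For $k'>k\ge k_0$ we obtain
\[
(k'-k)^{7/3}\mu(k')\le\int_0^t\|\varphi_k\|_{L^{14/3}}^{7/3}\dd s\lesssim E^{7/3}\mu(k)^{7/6}.
\]
Since $\frac76>1$ and $\mu(k_0)\lesssim1$, Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} gives $\mu(k_0+CE)=0$. Using both signs in the definition of $\tilde e$, we conclude that
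\begin{equation}\label{Linf}
\sup_{s\le t}\|e(s)\|_{L^\infty(\Omega_\e(s))}\lesssim E .
\end{equation}

\subsection{The estimate near a particle}

In the variables $(\tau,y)$, the function $\hat e_i$ solves a uniformly parabolic equation on the fixed domain $D_4$. Its coefficients are built from $\nabla Y_i$, $\nabla^2Y_i$, $\partial_\tau Y_i$ and $a\hat u_{\e,i}$. By Propositions~\ref{P1} and~\ref{P2}, they are bounded in $|\cdot|_{1/2,t}$. The right-hand side is the pullback of
\[
a^2F(c_\e)-a^2\partial_t\capp+a^2\Delta_xc-a\,u_\e\cdot\nabla_y\capp-s_i\Delta_y\omega_i .
\]
In the norm $|\cdot|_{1/2,t}$, the second and third terms are $O(a^2)$ and the fourth is $O(a^{1/2})$. The last is $O(E)$ by Lemma~\ref{cons}.

The boundary condition on $\Gamma^*$ is the pullback of $a\,\partial_\nu e-g_ie=-r_i$. It is uniformly oblique, its coefficients are bounded in $|\cdot|_{3/2,t}$, and $|\hat r_i|_{3/2,t}\lesssim E$. Moreover, $\|\hat e_i(0)\|_{C^{5/2}(D_4)}\lesssim\E$.

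By \eqref{Linf}, the right-hand side is bounded. The local $W^{2,1}_p$ estimate with large $p$ gives $|\hat e_i|_{1/2,t}\lesssim1$ on $D_3$. Hence the first term above is also $O(a^2)$ in $|\cdot|_{1/2,t}$ on $D_3$.

We now use the local Schauder estimate for oblique derivative problems \cite[Chapter IV, Theorem 10.1]{LSU}. It bounds the $C^{5/2,5/4}$ norm of a solution on a cylinder by the following quantities on a larger cylinder:
\begin{itemize}
\item the supremum of the solution;
\item the $C^{1/2,1/4}$ norm of the right-hand side;
\item the $C^{3/2,3/4}$ norm of the boundary data;
\item the $C^{5/2}$ norm of the initial value, if the cylinder starts at time $0$.
\end{itemize}
We apply it on overlapping intervals of length at most $2$ in $\tau$, so that the constant does not depend on the total length $t/a^2$. Since $a^{1/2}\le\e\le E$, we obtain
\[
|\hat e_i|_{5/2,t}\lesssim E\qquad\text{on }D_2 .
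\]
Finally,
\[
(\mathcal Tw)_i=g_i\hat e_i+\bigl(g_i(\widehat{\capp}_{,i}-\ceq_i)-\bar V_i\bigr),
\]
and the bracket is estimated in Lemma~\ref{cons}. This proves Proposition~\ref{P3}. \qed

\appendix
\section{Proof of Proposition~\ref{limex}}\label{appA}

(i) We look for $\Theta_{\xi,\sigma}=\xi\circ\Lambda_{h(\sigma)}$. As in \eqref{kin}, the cell flow becomes
\begin{equation}\label{cell}
\partial_\sigma h=\frac{\mathsf v[\xi,h]}{\mathsf A_\xi(y,h,\nabla h)},\qquad h(0)=0.
\end{equation}
Here $\mathsf v[\xi,h]$ is the pullback to $\Gamma^*$ of $g(|K|)(1-\omega_K)$, for $K=\xi\circ\Lambda_h(K^*)$.

Pulling back the exterior Robin problem gives a uniquely solvable elliptic problem on $\R^3\setminus K^*$, whose operator is the Laplacian outside $B_M$. By Schauder theory and the implicit function theorem, $\mathsf v$ is a smooth function of $\xi\circ\Lambda_h\in C^{j+1/2}$ with values in $C^{j+1/2}(\Gamma^*)$, for each $j\ge2$. By compactness of $\Xi$, the bounds are uniform for $\xi\in\Xi$ and $\|h\|_{C^{j+1/2}}\le\delta_j$.

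Take $j=11$ and $h_0=0$. Let $h_{k+1}$ solve \eqref{cell} with the given numerator $\mathsf v[\xi,h_k(\sigma)]$. The characteristic vector field is bounded in $C^{j-1/2}$. As in Section~\ref{s4}, we find
\[
\|h_{k+1}(\sigma)\|_{C^{j+1/2}}\le C|\sigma|\le\delta_j\qquad\text{for }|\sigma|\le\sigma_0,
\]
with $\sigma_0$ independent of $k$ and $\xi$.

The difference $h_{k+1}-h_k$ solves a linear transport equation with coefficients bounded in $C^{j-1/2}$. Its source is bounded in $C^{5/2}$ by $C\|h_k-h_{k-1}\|_{C^{5/2}}$. Thus $(h_k)$ converges in $C([-\sigma_0,\sigma_0];C^{5/2})$, and by interpolation in $C([-\sigma_0,\sigma_0];C^j)$, to a solution $h$.

For two labels, the same estimate gives $\|h_\xi-h_{\xi'}\|_{C^{5/2}}\lesssim\|\xi-\xi'\|_{C^4}$. Each differentiation of \eqref{cell} in $\sigma$ costs one derivative in $y$, so $h$ is bounded in $C^8$ jointly in $(\sigma,y)$.

\medskip
(ii) Extend $\K(\xi,\sigma)$ to be constant in $\sigma$ for $\sigma\ge\sigma_0$ and for $\sigma\le-\sigma_0$. Given $c\in C([0,T]\times\overline\Omega)$, solve the first line of \eqref{limit} for $\sigma$, and then the third line for $u$. For two inputs, whose differences we denote by $\delta$, Lemma~\ref{shape} and elliptic regularity give
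\[
\|\delta u(t)\|_{W^{2,p}}\lesssim\|\delta\sigma(t)\|_{L^\infty}\lesssim\int_0^t\|\delta c\|_{L^\infty}\dd s\qquad(2\le p<\infty).
\]
The field $u$ itself is bounded in $W^{2,p}$, independently of the input.

Now solve the second line for a new function $c'$, with $\sigma$ and $u$ frozen. It is bounded in $W^{2,1}_p$ for every $p<\infty$, so $\nabla c'$ is bounded. The maximum principle gives $\|\delta c'(t)\|_{L^\infty}\lesssim\int_0^t\|\delta\sigma\|_{L^\infty}\dd s$. Hence $c\mapsto c'$ is a contraction in an exponentially weighted norm.

At the fixed point, $\sigma$ is Lipschitz, and $u$, $q$ and $F(c)$ belong to $C^{1/2,1/4}$. The Schauder theory gives $c\in C^{5/2,5/4}$. As long as $|\sigma|\le\sigma_0$, this is a regular solution. \qed

\section{Auxiliary estimates}\label{appB}

Throughout, $K_i=Y_i(K^*)$. The diffeomorphisms $Y_i$ and their inverses are uniformly bounded in $C^2$ on $B_M$, and they are the identity outside $B_M$. The domains $B_{2M}\setminus K_i$ are thus connected and uniformly Lipschitz. Recall that $\mathcal N=\bigcup_iB_{2Ma}(z_i)$, so that $|\mathcal N|\lesssim a^2$.

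\begin{lemma}\label{ext}
For $p\in\{\frac43,2\}$, there are uniformly bounded extension operators $W^{1,p}(\Omega_\e)\to W^{1,p}(\Omega)$. In particular, the corresponding Sobolev inequalities hold uniformly on $\Omega_\e$.
\end{lemma}

\begin{proof}
In the cell variable, subtract the mean over $B_{2M}\setminus K_i$, extend into $K_i$, and add the mean back. By Poincar\'e's inequality, the gradient of the extension is controlled by the gradient alone. Now rescale and sum over $i$.
\end{proof}

\begin{lemma}\label{lift}
Suppose that the vector fields $v^i$ on $\partial K_i$ have Lipschitz norm at most $\lambda$. Then there is a divergence-free field $v$ on $\Omega_\e$ with $v=0$ on $\Sigma_2$, with $v(z_i+a\,\cdot)=v^i$ on $\partial K_i$, and with $\|v\|_{H^1}\lesssim a^{-1/3}\lambda$.
\end{lemma}

\begin{proof}
Extend each $v^i$ to a Lipschitz field supported in $B_{2M}$. Rescaling and summing gives a field $v_1$ with $\|v_1\|_{H^1(\Omega)}\lesssim\lambda$.

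There is a fixed Lipschitz field that vanishes on $\Sigma_2$ and has unit flux through $\Sigma_1$. Combining it with the Bogovski\u{\i} operator of $\Omega$ \cite[Chapter III]{Ga}, we find $v_2$ with
\[
\dive v_2=\mathbf 1_{\Omega_\e}\dive v_1,\qquad v_2=0\ \text{ on }\Sigma_2,\qquad\|v_2\|_{H^1}\lesssim\lambda .
\]

Next, cut off $v_2$ between $B_{Ma}(z_i)$ and $B_{2Ma}(z_i)$. Since $\dive v_2=0$ in the particles, the divergence of the result has zero mean on $z_i+a(B_{2M}\setminus K_i)$. Remove it with the Bogovski\u{\i} operator of that set. This gives a divergence-free field $v_3$, supported in $\overline{\mathcal N}$ and equal to $v_2$ on the particles, with
\[
\|v_3\|_{H^1}\lesssim\|v_2\|_{H^1}+a^{-1}|\mathcal N|^{1/3}\|v_2\|_{L^6}\lesssim a^{-1/3}\lambda .
\]
Take $v=v_1-v_2+v_3$.
\end{proof}

The Piola transform of a diffeomorphism $\Psi$ is
\begin{equation}\label{piola}
\mathcal P\phi=\Bigl(\frac{\nabla\Psi\,\phi}{\det\nabla\Psi}\Bigr)\circ\Psi^{-1}.
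\end{equation}
It preserves the condition $\dive\phi=0$. In the cell variable, for $\Psi=Y'\circ Y^{-1}$ with $Y,Y'$ as above, the chain rule gives
\[
|(\nabla\mathcal P\phi)\circ\Psi-\nabla\phi|\lesssim\|Y-Y'\|_{C^2}\bigl(|\nabla\phi|+|\phi|\bigr)\mathbf 1_{B_M}.
\]

\begin{lemma}\label{shape}
The volume, $\Capa$ and $\mathcal R$ of $Y(K^*)$ are Lipschitz functions of $Y$ in the $C^2$ norm. Consequently, for a regular solution of \eqref{limit}, the function $\sigma(t,\cdot)$ and the integrands defining $q$ and $\mathcal M$ are Lipschitz on $\mathcal Z$, uniformly in $t$.
\end{lemma}

\begin{proof}
The claim for the volume is clear. The capacity is the minimum of
\[
\int_{\R^3\setminus K}|\nabla\phi|^2+g(|K|)\int_{\partial K}(1-\phi)^2
\]
over decaying functions $\phi$. Transport the minimizer for $Y$ by $\Psi$ and use it as a competitor for $Y'$. For $\mathcal R$, use the competitor $\mathsf e+\mathcal P(W-\mathsf e)$. Exchanging $Y$ and $Y'$ gives the two-sided bounds. The last statement follows from Gronwall's inequality for $\sigma$.
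\end{proof}

\begin{lemma}\label{sample}
For $\Phi\in\mathrm{Lip}(\mathcal Z)$ and $\varphi\in W^{1,4/3}(\Omega)$,
\[
\Bigl|a\sum_i\Phi(z_i,\xi_i)\fint_{B_i}\varphi-\int\Phi(x,\xi)\varphi(x)\dd f_0\Bigr|\lesssim(\e+\eta)\|\Phi\|_{\mathrm{Lip}}\|\varphi\|_{W^{1,4/3}},
\]
where $\|\Phi\|_{\mathrm{Lip}}$ includes the supremum norm.
\end{lemma}

\begin{proof}
Extend $\varphi$ to $\R^3$, and let $G$ be the maximal function of $|\nabla\varphi|$. Then $\|G\|_{L^{4/3}}\lesssim\|\varphi\|_{W^{1,4/3}}$. Outside a null set,
\[
|\varphi(x)-\varphi(x')|\lesssim|x-x'|\bigl(G(x)+G(x')\bigr);
\]
see \cite{Ha}. Put $\varrho=|z_i-x|+\dist(\xi_i,\xi)$. Averaging over $x'\in B_i$ gives
\[
\Bigl|\Phi(z_i,\xi_i)\fint_{B_i}\varphi-\Phi(x,\xi)\varphi(x)\Bigr|\lesssim\|\Phi\|_{\mathrm{Lip}}(\e+\varrho)\Bigl(\fint_{B_i}G+G(x)+|\varphi(x)|\Bigr).
\]
Integrate against an optimal plan for $\eta$, and use H\"older's inequality with exponents $4$ and $\frac43$. The spatial density of $f_0$ is bounded, and $a\sum_i(\fint_{B_i}G)^{4/3}\lesssim\int G^{4/3}$ because the balls $B_i$ are disjoint. The claim follows.
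\end{proof}

\end{document}
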